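# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR ROBUST ADAPTIVE IMPORTANCE SAMPLING

Claude

*Autonomous unpublished manuscript*

Jourdain and Lelong showed that a single Gaussian sample can serve both to optimize an importance sampling drift and to estimate an expectation, with no loss in asymptotic variance. We give a short and self-contained proof of their theorem. The smooth, Hölder continuous and monotonic integrands, which they treat by separate arguments, all satisfy the same one-sided inequality. It traps the estimator between its values at the parameter rounded down and up to a deterministic grid, where a moment bound suffices. The only limit theorems used are the classical ones for i.i.d. variables. The proof also removes the lower bound on the Hölder exponent and allows monotonic integrands with a parameter of any dimension.

**Introduction.** Let $G,G_1,G_2,\dots$ be independent standard normal vectors in $\mathbb R^d$, and suppose that $\mathbb E(f(G))$ is to be estimated, for instance because it is the price of an option. All functions below are Borel measurable, and $f:\mathbb R^d\to\mathbb R$ is subject to

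$$\mathbb P(f(G)\neq0)>0,\tag{0.1}$$

$$\forall\theta\in\mathbb R^d\qquad \mathbb E(f^2(G)e^{-\theta\cdot G})<\infty.\tag{0.2}$$

Fix a matrix $A\in\mathbb R^{d\times d'}$ of rank $d'$, whose range is the set of admissible drifts. For $\vartheta\in\mathbb R^{d'}$ and $g:\mathbb R^d\to\mathbb R$, put

$$T_\vartheta g(x)=g(x+A\vartheta)e^{-A\vartheta\cdot x-|A\vartheta|^2/2},\qquad M_n(\vartheta,g)=\frac1n\sum_{i=1}^nT_\vartheta g(G_i).$$

When $g(G)$ is nonnegative or integrable, a translation in the Gaussian integral gives

$$\mathbb E(T_\vartheta g(G))=\mathbb E(g(G)).\tag{0.3}$$

Thus the mean of $T_\vartheta f(G)$ does not depend on $\vartheta$. By (0.3) again, its second moment is

$$v(\vartheta)=\mathbb E\big(f^2(G)e^{-A\vartheta\cdot G+|A\vartheta|^2/2}\big).$$

The best parameter is the minimizer $\vartheta_\star$ of $v$, which is unknown. Jourdain and Lelong [5] replace it by the minimizer $\vartheta_n$ of

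$$v_n(\vartheta)=\frac1n\sum_{i=1}^nf^2(G_i)e^{-A\vartheta\cdot G_i+|A\vartheta|^2/2}.$$

Their main theorem states that, under moment and regularity assumptions on $f$, the estimator $M_n(\vartheta_n,f)$ obeys the same central limit theorem as $M_n(\vartheta_\star,f)$.

The difficulty is that each term of $M_n(\vartheta_n,f)$ depends on the whole sample. It does not arise in the recursive schemes of Arouna [1] and of Lapeyre and Lelong [7], which have a martingale structure. The extensions of [5] to jump processes [2] and to multilevel methods [6] avoid it by drawing a second sample. In [5], the parameter is first studied by means of a uniform law of large numbers and a central limit theorem for sample minimizers. The integrand is then split into three parts. The $C^1$ part is handled by differentiation and a second use of the uniform law. The Hölder part and the monotonic part each require a truncation of the sample, a covering argument and a quantitative $L^2$ estimate. One could instead appeal to the bracketing central limit theorem; see [9], Theorem 19.5 and Lemma 19.24, and also [10]. That moves the work into a chaining argument. It also calls for square-integrable brackets, which the assumption on the $C^1$ part does not directly provide.

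Here one argument covers the three parts. We round $\vartheta_n$ down and up to a grid. An inequality with a merely integrable constant bounds the rounding error, and (0.3) makes the increments between grid points centered. For the $C^1$ and monotonic parts, the number of grid points stays bounded, so no rate of $L^2$ continuity is needed.

The tools are classical. Rounding a $\sqrt n$-consistent estimator is Le Cam's device (see [9], Section 5.7), and comparison with neighboring grid points is the idea behind the Glivenko–Cantelli theorem. Finite grids at scale $n^{-1/2}$ were used for statistics with estimated parameters by Bickel [3] and by Randles [8], who extends work of Sukhatme. A union bound over a net and a comparison inequality for monotonic integrands both appear in [5]. So does the strong convexity of $\log v_n$, used there to improve Newton's algorithm; we use it to locate $\vartheta_n$, in the spirit of [4]. Our contribution is the reduction of the whole theorem to one inequality and one rounding argument.

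The first section bounds $\vartheta_n-\vartheta_\star$. The second states and proves the limit theorems. The third applies them to barrier options for which [5] gives only numerical evidence.

## 1. Convergence of the sample minimizers.

We shall use the inequality

$$e^{c|x|}\le\sum_{\mu\in\{-c,c\}^d}e^{\mu\cdot x},\qquad c>0,\ x\in\mathbb R^d,\tag{1.1}$$

which is seen by giving the coordinates of $\mu$ the signs of those of $x$. It shows that (0.2) implies $\mathbb E(f^2(G)e^{c|G|})<\infty$ for every $c$. The same holds for $f^4$ under the stronger condition

$$\forall\theta\in\mathbb R^d\qquad \mathbb E(f^4(G)e^{-\theta\cdot G})<\infty.\tag{1.2}$$

By (0.1), a.s. $v_n$ is positive for all large $n$. We set $\vartheta_n=0$ when $v_n\equiv0$.

PROPOSITION 1.1. *Suppose that (0.1) and (0.2) hold. Then $v$ has a unique minimizer, and so has $v_n$ when it is positive. Almost surely, $\vartheta_n\to\vartheta_\star$ and $v_n(\vartheta_n)\to v(\vartheta_\star)$. Under (1.2), the sequence $\sqrt n(\vartheta_n-\vartheta_\star)$ is tight.*

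PROOF. By dominated convergence, $v$ may be differentiated under the expectation. Let $u$ be $\log v$ or $\log v_n$. Then $u(\vartheta)-|A\vartheta|^2/2$ is the logarithm of a Laplace transform, hence convex by Hölder's inequality. If $\kappa>0$ is the least eigenvalue of $A^*A$, it follows that

$$u(\vartheta+z)\ge u(\vartheta)+\nabla u(\vartheta)\cdot z+\kappa|z|^2/2 .$$

This gives the existence and uniqueness of the minimizers. With $\xi_n=\nabla v_n(\vartheta_\star)/v_n(\vartheta_\star)$, it also gives

$$0\ge\log\frac{v_n(\vartheta_n)}{v_n(\vartheta_\star)}\ge-|\xi_n||\vartheta_n-\vartheta_\star|+\frac\kappa2|\vartheta_n-\vartheta_\star|^2,\tag{1.3}$$

so that $|\vartheta_n-\vartheta_\star|\le2|\xi_n|/\kappa$.

Now $v_n(\vartheta_\star)$ and $\nabla v_n(\vartheta_\star)$ are averages of i.i.d. terms with means $v(\vartheta_\star)>0$ and $\nabla v(\vartheta_\star)=0$. Hence a.s. $\xi_n\to0$, $\vartheta_n\to\vartheta_\star$ and, by (1.3), $v_n(\vartheta_n)\to v(\vartheta_\star)$. Under (1.2), these terms are square integrable. Then $\sqrt n\,\nabla v_n(\vartheta_\star)$ is bounded in $L^2$, and tightness follows. □

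## 2. Limit theorems for the estimator.

On $\mathbb R^{d'}$, let $\|\cdot\|$ be the maximum norm and $\le$ the coordinatewise order. For a continuous function $h$ on $\mathbb R^d$, write $h^{[R]}(x)=\sup_{|\theta|\le R}|h(x+\theta)|$. Consider also the growth condition

$$\exists\lambda>0,\ \exists\beta\in[0,2),\ \forall x\in\mathbb R^d\qquad|g(x)|\le\lambda e^{|x|^\beta}.\tag{2.1}$$

DEFINITION 2.1. A function $g:\mathbb R^d\to\mathbb R$:

- belongs to $\mathcal C_0$ if it is continuous and $\mathbb E(g^{[R]}(G))<\infty$ for every $R>0$;
- belongs to $\mathcal C_1$ if it is $C^1$ and both $g$ and $|\nabla g|$ belong to $\mathcal C_0$;
- belongs to $\mathcal H_\alpha$, where $\alpha\in(0,1]$, if it satisfies (2.1) and $|g(x)-g(y)|\le\lambda e^{|x|^\beta\vee|y|^\beta}|x-y|^\alpha$ for all $x,y$;
- belongs to $\mathcal V_A^+$ if it satisfies (2.1) and $g(x+A\vartheta)\le g(x+A\vartheta')$ for all $x$ and all $\vartheta\le\vartheta'$;
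- belongs to $\mathcal V_A$ if it is the difference of two elements of $\mathcal V_A^+$.

THEOREM 2.2. *Let $f\in\mathcal C_0+\mathcal V_A$ satisfy (0.1) and (0.2). If the integers $\nu_n$ tend to infinity, then $M_n(\vartheta_{\nu_n},f)\to\mathbb E(f(G))$ a.s.*

The main result is the following, where $\sigma_\star^2=v(\vartheta_\star)-\mathbb E^2(f(G))$ is the optimal variance.

THEOREM 2.3. *Let $\alpha\in(0,1]$ and let $f\in\mathcal C_1+\mathcal H_\alpha+\mathcal V_A$ satisfy (0.1) and (1.2). Then*

$$\sqrt n\big(M_n(\vartheta_n,f)-\mathbb E(f(G))\big)\xrightarrow{\mathcal L}\mathcal N(0,\sigma_\star^2).$$

Theorems 2.2 and 2.3 of [5] are these statements with two further restrictions: the component in $\mathcal V_A$ is allowed only when $d'=1$, and $\alpha>(\sqrt{d'^2+8d'}-d')/4$. Proposition 1.1 and Slutsky's lemma turn Theorem 2.3 into a statement suitable for confidence intervals.

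COROLLARY 2.4. *In the setting of Theorem 2.3, suppose that $\sigma_\star^2>0$. Then $\hat\sigma_n^2=v_n(\vartheta_n)-M_n^2(\vartheta_n,f)$ is positive with probability tending to one, and*

$$\sqrt n\big(M_n(\vartheta_n,f)-\mathbb E(f(G))\big)/\hat\sigma_n\xrightarrow{\mathcal L}\mathcal N(0,1).$$

REMARK 2.5. In [5], the positivity of $\sigma_\star^2$ is inferred from that of $\operatorname{Var}(f(G))$. There is one exception to this implication: $\sigma_\star^2=0$ exactly when some $T_\vartheta f$ is a.e. constant, that is, when $f(x)$ is a.e. a multiple of $e^{A\vartheta\cdot x}$.

### 2.1. *A one-sided inequality.*

Let $Q=\{\vartheta:\|\vartheta-\vartheta_\star\|\le1\}$ and $R=\max_{\vartheta\in Q}|A\vartheta|$. Choose $c>0$ such that, for every $x$, the weight $\vartheta\mapsto e^{-A\vartheta\cdot x-|A\vartheta|^2/2}$ and its Lipschitz constant for $\|\cdot\|$ are both at most $ce^{c|x|}$ on $Q$. For $h\in\mathcal C_0$, (1.1) and (0.3) give

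$$\mathbb E\big(e^{c|G|}h^{[R]}(G)\big)\le e^{dc^2/2}\sum_{\mu\in\{-c,c\}^d}\mathbb E\big(h^{[R]}(G+\mu)\big)<\infty,\tag{2.2}$$

because $h^{[R]}(x+\mu)\le h^{[R+|\mu|]}(x)$.

LEMMA 2.6. *Let $g\in\mathcal H_\alpha$, or let $g\in\mathcal C_1\cup\mathcal V_A^+$ and $\alpha=1$. There is a function $L\ge0$ with $\mathbb E(L(G))<\infty$ such that*

$$T_\vartheta g-T_{\vartheta'}g\le L\,\|\vartheta-\vartheta'\|^\alpha\qquad\text{for all }\vartheta\le\vartheta'\text{ in }Q.\tag{2.3}$$

*For $g\in\mathcal H_\alpha$, the inequality holds for all $\vartheta,\vartheta'\in Q$, and $L(G)$ has moments of every order.*

PROOF. Changing first the argument of $g$ and then the weight, we get

$$T_\vartheta g(x)-T_{\vartheta'}g(x)\le ce^{c|x|}\Big[\big(g(x+A\vartheta)-g(x+A\vartheta')\big)^++|g(x+A\vartheta')|\,\|\vartheta-\vartheta'\|\Big].$$

Take $h=|g|+|\nabla g|$ if $g\in\mathcal C_1$, and $h(x)=\lambda e^{|x|^\beta}$ in the other two cases. Then $h\in\mathcal C_0$, and both terms in the bracket are at most a constant times $h^{[R]}(x)\|\vartheta-\vartheta'\|^\alpha$. For the second term, this holds because $Q$ is bounded. The first is controlled by the mean value theorem if $g\in\mathcal C_1$ and by definition if $g\in\mathcal H_\alpha$, and it vanishes if $g\in\mathcal V_A^+$ and $\vartheta\le\vartheta'$.

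We may therefore take for $L$ a multiple of $e^{c|x|}h^{[R]}(x)$, which is integrable by (2.2). In the Hölder case the order was not used, and $L$ is a multiple of $e^{c|x|+(|x|+R)^\beta}$ with $\beta<2$. □

Put $\bar L_n=\frac1n\sum_{i=1}^nL(G_i)$. If $\vartheta^-\le\vartheta\le\vartheta^+$ lie in $Q$ and $\|\vartheta^+-\vartheta^-\|\le\delta$, averaging (2.3) over the sample yields

$$M_n(\vartheta^-,g)-\delta^\alpha\bar L_n\le M_n(\vartheta,g)\le M_n(\vartheta^+,g)+\delta^\alpha\bar L_n.\tag{2.4}$$

This holds for every outcome, so the three parameters may depend on the sample in any way.

PROOF OF THEOREM 2.2. By Proposition 1.1, $\tau_n=\vartheta_{\nu_n}\to\vartheta_\star$ a.s. By linearity, it suffices to show that $\ell=\limsup_n|M_n(\tau_n,g)-\mathbb E(g(G))|$ vanishes a.s. for $g\in\mathcal V_A^+$ and for $g\in\mathcal C_0$. Let $r\in(0,1]$.

For $g\in\mathcal V_A^+$, use (2.4) with $\vartheta^\pm=\vartheta_\star\pm(r,\dots,r)$. The strong law of large numbers and (0.3) give $\ell\le2r\,\mathbb E(L(G))$ a.s.

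For $g\in\mathcal C_0$, they give $\ell\le\mathbb E(\omega_r(G))$ a.s., where $\omega_r=\sup_{\|\vartheta-\vartheta_\star\|\le r}|T_\vartheta g-T_{\vartheta_\star}g|$. As $r\to0$, $\omega_r(x)$ tends to $0$ and is dominated by $2ce^{c|x|}g^{[R]}(x)$, which is integrable by (2.2).

In both cases, let $r\to0$ along a sequence. □

### 2.2. *Rounding the parameter.*

For $g(G)$ integrable, set

$$D_\vartheta=T_\vartheta g(G)-T_{\vartheta_\star}g(G),\qquad Z_n(\vartheta)=\sqrt n\big(M_n(\vartheta,g)-M_n(\vartheta_\star,g)\big).$$

For deterministic $\vartheta$, $\sqrt nZ_n(\vartheta)$ is a sum of $n$ independent copies of $D_\vartheta$, which is centered by (0.3). Hence, for every even integer $p\ge2$,

$$\mathbb E(Z_n(\vartheta)^p)\le C_p\,\mathbb E(D_\vartheta^p).\tag{2.5}$$

For $p=2$, which is all that the theorem of [5] requires, this is the additivity of variances. For larger $p$, it is a case of the Marcinkiewicz–Zygmund inequality and is checked by expanding the power of the sum. A product in which some index occurs only once has mean zero. At most $(p/2)^pn^{p/2}$ products remain, and each has mean at most $\mathbb E(D_\vartheta^p)$ by Hölder's inequality.

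PROPOSITION 2.7. *Let $g(G)$ be integrable, and let (2.3) hold with $\alpha\in(0,1]$, $L\ge0$ and $\mathbb E(L(G))<\infty$. Put $s=d'(1/\alpha-1)$ and suppose that, for some even $p\ge2$,*

$$\mathbb E(D_\vartheta^p)=o(\|\vartheta-\vartheta_\star\|^s)\qquad\text{as }\vartheta\to\vartheta_\star.\tag{2.6}$$

*Then $Z_n(\tau_n)\to0$ in probability for all random vectors $\tau_n$ such that $\sqrt n(\tau_n-\vartheta_\star)$ is tight.*

PROOF. Fix $0<\varepsilon<1<K$, and put $r_n=K/\sqrt n$ and $\delta_n=(\varepsilon/\sqrt n)^{1/\alpha}\le r_n$. The grid

$$\Gamma_n=\{\vartheta\in\vartheta_\star+\delta_n\mathbb Z^{d'}:\|\vartheta-\vartheta_\star\|\le2r_n\}$$

lies in $Q$ for large $n$ and has at most $(5r_n/\delta_n)^{d'}=O(n^{s/2})$ points. By (2.5) and (2.6),

$$\mathbb E\Big(\max_{\Gamma_n}|Z_n|^p\Big)\le C_p\sum_{\vartheta\in\Gamma_n}\mathbb E(D_\vartheta^p)=O(n^{s/2})\,o(n^{-s/2})\to0.$$

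On the event $\|\tau_n-\vartheta_\star\|\le r_n$, rounding each coordinate of $\tau_n$ down and up gives two points $\vartheta^-\le\tau_n\le\vartheta^+$ of $\Gamma_n$ at distance at most $\delta_n$. Since $\sqrt n\,\delta_n^\alpha=\varepsilon$, (2.4) implies that, on this event,

$$|Z_n(\tau_n)|\le\max_{\Gamma_n}|Z_n|+\varepsilon\bar L_n.$$

By Markov's inequality, for every $\eta>0$,

$$\limsup_n\mathbb P(|Z_n(\tau_n)|>2\eta)\le\sup_n\mathbb P\big(\sqrt n\|\tau_n-\vartheta_\star\|>K\big)+\frac\varepsilon\eta\,\mathbb E(L(G)).$$

It remains to let $\varepsilon\to0$ and $K\to\infty$. □

PROOF OF THEOREM 2.3. The classical central limit theorem gives the stated limit with $\vartheta_\star$ in place of $\vartheta_n$. Write $f=g_1+g_2+g_3-g_4$ with $g_1\in\mathcal C_1$, $g_2\in\mathcal H_\alpha$ and $g_3,g_4\in\mathcal V_A^+$. By linearity, we need $Z_n(\vartheta_n)\to0$ in probability for each of these four functions $g$. In view of Proposition 1.1, Lemma 2.6 and Proposition 2.7, only (2.6) has to be checked.

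For $g=g_2$, Lemma 2.6 gives $\mathbb E(D_\vartheta^p)\le\mathbb E(L^p(G))\|\vartheta-\vartheta_\star\|^{p\alpha}$ on $Q$. So (2.6) holds for any even $p$ with $p\alpha>s$.

For the other three functions, the exponent in (2.3) is $1$. Thus $s=0$, and it is enough to show that $\mathbb E(D_\vartheta^2)\to0$. A centered variable $X$ satisfies $\mathbb E|X|=2\mathbb E(X^+)$, so (0.3) and (2.3) give

$$\mathbb E|T_\vartheta g(G)-T_{\vartheta'}g(G)|\le2\,\mathbb E(L(G))\|\vartheta-\vartheta'\|\qquad\text{for }\vartheta\le\vartheta'\text{ in }Q.$$

Comparing both $\vartheta$ and $\vartheta_\star$ with their coordinatewise maximum, we obtain $\mathbb E|D_\vartheta|\to0$ as $\vartheta\to\vartheta_\star$. Next, $g_2,g_3,g_4$ satisfy (1.2) because of (2.1), and hence so does $g_1=f-g_2-g_3+g_4$. By (0.3) and (1.1),

$$\mathbb E\big((T_\vartheta g(G))^4\big)=\mathbb E\big(g^4(G)e^{-3A\vartheta\cdot G+3|A\vartheta|^2/2}\big)$$

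is therefore bounded on $Q$. Hölder's inequality now gives

$$\mathbb E(D_\vartheta^2)\le(\mathbb E|D_\vartheta|)^{2/3}\big(\mathbb E(D_\vartheta^4)\big)^{1/3}\to0.\qquad\square$$

REMARK 2.8. For the Hölder part, the choice $p=2$ is available when $2\alpha>d'(1/\alpha-1)$, that is, when $\alpha>(\sqrt{d'^2+8d'}-d')/4$. This is exactly the range of exponents in [5].

## 3. Application to barrier options.

Consider $I$ Black–Scholes assets $S^1,\dots,S^I$ with positive volatilities, driven by a Brownian motion $W$ with invertible correlation matrix $BB^*$. Given dates $0=t_0<\dots<t_N$, put $\Delta_j=t_j-t_{j-1}$ and $d=IN$. The increment $W_{t_j}-W_{t_{j-1}}$ is simulated as $\sqrt{\Delta_j}Bx_j$, where $x=(x_1,\dots,x_N)\in(\mathbb R^I)^N$ is a draw of $G$. The down-and-out basket call with positive weights $a^i$ and barriers $b^i$ has payoff

$$f=\Big(\sum_{i=1}^Ia^iS^i_{t_N}-K\Big)^+\mathbf 1_{\{S^i_{t_j}\ge b^i\text{ for }1\le i\le I,\ 1\le j\le N\}}.$$

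Section 3.2 of [5] tests the full drift space $A=I_d$ and the reduced one $A\vartheta=(\sqrt{\Delta_j}\,\vartheta)_{j\le N}$, $\vartheta\in\mathbb R^I$. The theorems of that paper do not cover this payoff when $d'>1$.

The estimator $M_n(\vartheta_n,f)$ and the variance $\sigma_\star^2$ depend on $A$ only through its range. We may therefore replace the two matrices, respectively, by

$$A(\vartheta^1,\dots,\vartheta^N)=(B^{-1}\vartheta^j)_{j\le N}\qquad\text{and}\qquad A\vartheta=(\sqrt{\Delta_j}\,B^{-1}\vartheta)_{j\le N}.$$

With either choice, every coordinate of every Brownian increment is nondecreasing in the parameter, and so is the payoff. As $f(x)\le Ce^{C|x|}$ for some $C$, the function $f$ belongs to $\mathcal V_A^+$ and satisfies (1.2). It is positive when all the increments are large, so (0.1) holds. Theorems 2.2 and 2.3 thus apply to both algorithms, for any number of assets and dates.

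**Conclusion.** The central limit theorem of Jourdain and Lelong follows from three facts: the sample minimizer is within $O(n^{-1/2})$ of $\vartheta_\star$ in probability, the estimator is unbiased at each fixed parameter, and (2.4) bounds the effect of rounding. The asymptotic normality of $\vartheta_n$, also established in [5], is not needed and has not been reproved. The question raised at the end of [5], about general integrands of locally bounded variation in several variables, is not settled here, since such functions need not satisfy (2.3).
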